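\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RsurZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\1}{\mathbf{1}}
\let\ve=\varepsilon

\title{Cusps of dense sets of primes -- Below the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pcal^*\subset[1,N]$ be a set of $N/(K\log N)$ primes. A point $\alpha\in\RsurZ$ is an $A$-cusp when $|\sum_{p\in\Pcal^*}e(p\alpha)|\ge|\Pcal^*|/A$. O.~Ramar\'e showed that a $1/N$-well spaced set of $A$-cusps has $\Ocal(A^2K\log(3AK))$ points. We lower this to $\Ocal_\ve(A^2K(\log 3AK)^{1/3})$ when $A^2K\le N^{1/4-\ve}$, by means of a large sieve inequality of weak type. We then build sets with $K\le5$ that have $A^2\exp(c_0\sqrt{\log\log A})$ well spaced $A$-cusps. The optimal factor in front of $A^2$ is therefore smaller than $\log A$ by a power, and larger than every power of $\log\log A$.
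\end{abstract}

\maketitle

\section{The results at a glance}

Since the restriction estimate of J.~Bourgain \cite{Bo89} and the work of B.~Green \cite{Gr} and of B.~Green \& T.~Tao \cite{GT}, counting the large Fourier coefficients of a set of primes has been a basic step in additive problems. We keep the vocabulary of O.~Ramar\'e \cite{Ra2}. Throughout, $N\ge1000$ is an integer.

\begin{defi}
Let $\Pcal^*\subset[1,N]$ be a non-empty set of primes and let $A\ge1$. We put $T^*(\alpha)=\sum_{p\in\Pcal^*}e(p\alpha)$ and $K=N/(|\Pcal^*|\log N)$. The set of \emph{$A$-cusps} is
\[
\Cscr(\Pcal^*,A)=\{\alpha\in\RsurZ:\ |T^*(\alpha)|\ge|\Pcal^*|/A\}.
\]
A subset of $\RsurZ$ is \emph{$1/N$-well spaced} when its points are at mutual distance at least $1/N$.
\end{defi}

\subsubsection*{Fewer cusps}
Green \& Tao bound the number of $1/N$-well spaced $A$-cusps by $\Ocal_\ve((A^2K)^{1+\ve})$. Ramar\'e obtained $\Ocal(A^2K\log(3AK))$ in \cite{Ra1} and improved the constant in \cite[Theorem 1.1]{Ra2}.\footnote{The logarithm is written $\log(2A)$ there, which we read as a statement for bounded~$K$: the primes $\equiv1\bmod q$ have $q$ cusps with $A=1$, while $K\sim\varphi(q)$.} T.~Bera \& G.~K.~Viswanadham \cite{BV} carried the underlying inequality over to sifted sequences. As far as we know, the order of magnitude has not been lowered since. Here is our main result.

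\begin{thm}\label{Upper}
Let $\ve>0$ and assume that $A^2K\le N^{1/4-\ve}$. Every $1/N$-well spaced subset of $\Cscr(\Pcal^*,A)$ has
\[
\Ocal_\ve\bigl(A^2K(\log 3AK)^{1/3}\bigr)
\]
points.
\end{thm}

\subsubsection*{More cusps than Farey points}
For small $A$ and bounded $K$, the examples of \cite{Ra2} have $\Ocal(A^2)$ cusps, and arithmetic progressions gain only a factor $q/\varphi(q)$. One would thus expect the best bound to be $A^2K\log\log(AK)$, or close to it. This is not so.

\begin{thm}\label{Lower}
There is an absolute constant $c_0>0$ with the following property. For every large enough $A$ there is a set $\Pcal^\infty$ of primes, of relative density at least $1/4$, such that for all large $N$ the set $\Pcal^*=\Pcal^\infty\cap[\sqrt N,N]$ has $K\le5$ and possesses at least
\[
A^2\exp\bigl(c_0\sqrt{\log\log A}\bigr)
\]
$A$-cusps that are $1/N$-well spaced.
\end{thm}

\subsubsection*{On the methods}
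The bound of \cite{Ra1,Ra2} comes from an $\ell^2$-inequality, Lemma~\ref{Ram} below, whose logarithm is optimal. But the example that shows this, namely all the primes tested at Farey points, spreads its mass over many different heights, whereas cusps are counted at a single height. Theorem~\ref{Weak} exploits this difference.

We sort a function according to denominators, much as E.~Bombieri \& H.~Davenport \cite{BD} sort characters by conductor. We show that the pieces are almost orthogonal by playing two exponents $s<2<s'$ against each other, in the spirit of Bourgain's interpolation argument \cite{Bo85}. Denominators need an origin, and we supply it with the random partition of G.~Miller, R.~Peng \& S.~C.~Xu \cite{MPX}. The construction behind Theorem~\ref{Lower} borrows the idea of \emph{superoscillation} from Y.~Aharonov, J.~Anandan, S.~Popescu \& L.~Vaidman \cite{AAPV}.

\subsubsection*{Scope and limitations}
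Theorem~\ref{Upper} cannot hold for all $A$. Indeed, by the Paley--Zygmund inequality, a random half of the primes has $\gg N\asymp A^2\log A$ well spaced $A$-cusps for some $A\asymp\sqrt{N/\log N}$. Between $A^2K=N^{1/4}$ and this extreme we do not improve on \cite{Ra2}. We have not computed the implied constants.

\subsubsection*{An open problem}
The two theorems do not meet. For bounded $K$ and large $N$, the optimal factor lies between $\exp(c_0\sqrt{\log\log A})$ and $\Ocal((\log A)^{1/3})$. We do not know whether it is $(\log A)^{o(1)}$.

\subsubsection*{Notation}
For a finite set $\Qcal$ of primes, we put $\Gamma(\Qcal)=\bigoplus_{p\in\Qcal}\frac1p\ZZ/\ZZ\subset\RsurZ$. An element $x$ of this group has coordinates $x_p$ and denominator $q(x)=\prod_{x_p\ne0}p$. A \emph{$p$-line} is a coset of $\frac1p\ZZ/\ZZ$. Norms refer to the counting measure, $\|\cdot\|$ is the $\ell^2$-norm, and $\omega(q)$ is the number of prime factors of~$q$.

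\part{A large sieve inequality of weak type}

The aim of this part is the following inequality.

\begin{thm}\label{Weak}
Let $\ve>0$ and let $\Xcal\subset\RsurZ$ be a $1/N$-well spaced set of $R\le N^{1/4-\ve}$ points. For any complex numbers $(u_p)_{p\le N}$, we have
\[
\biggl(\sum_{x\in\Xcal}\Bigl|\sum_{p\le N}u_pe(px)\Bigr|\biggr)^2\ll_\ve R(\log2R)^{1/3}\frac{N}{\log N}\sum_{p\le N}|u_p|^2 .
\]
\end{thm}

\section{Sorting by denominators}

\subsubsection*{The parameters}
In this part, $\theta\in(0,1/10]$ is fixed, $R$ is large in terms of $\theta$, and implied constants may depend on $\theta$. We set
\begin{gather*}
W=(\log R)^{1/3},\quad z=R^\theta,\quad \sigma=\tfrac12-\theta,\quad \delta=1/(Rz^2),\\
Q=z\delta^{-1/\sigma}=R^{2+\Ocal(\theta)}.
\end{gather*}
We let $\Qcal$ be the set of primes in $(e^W,z]$, and we write $\Gamma=\Gamma(\Qcal)$ and $B(Y)=\{x\in\Gamma:q(x)\le Y\}$. The letter $q$ denotes a product of distinct primes from $\Qcal$. When $q\le Qz$, we have $\omega(q)\ll\log R$ and hence $q/\varphi(q)\ll1$.

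\subsubsection*{The operators}
Let $u$ be a function on $\frac1p\ZZ/\ZZ$ and let $m$ be its mean over the $p-1$ non-zero points. We define $\Sigma_pu=m\1_{\{0\}}$ and $\Pi_pu=u-m\1_{x\ne0}$. Then $\Pi_p$ is an orthogonal projection and $\|u\|^2=\|\Pi_pu\|^2+(p-1)\|\Sigma_pu\|^2$. Cauchy's inequality gives
\begin{equation}\label{normp}
\|(\Pi_p-\Sigma_p)u\|^2\le\frac p{p-1}\|u\|^2.
\end{equation}
We let these operators act on the $p$-th coordinate of functions on $\Gamma$, and we put
\[
D_q=\prod_{p|q}\Sigma_p\prod_{p\in\Qcal,\ p\nmid q}\Pi_p,\qquad D=\sum_q\mu(q)D_q=\prod_{p\in\Qcal}(\Pi_p-\Sigma_p).
\]
Multiplying the local identities together yields
\begin{equation}\label{Pars}
\langle g,c\rangle=\sum_q\varphi(q)\langle D_qg,D_qc\rangle .
\end{equation}
The value $D_qg(x)$ vanishes unless $(q,q(x))=1$, and it depends only on the values of $g$ at points with denominator $q\,q(x)$.

The norm of $D$ is large. The next lemma shows that $D$ nevertheless behaves like a bounded operator on functions of constant modulus. The exponent $1/3$ originates here.

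\begin{lem}\label{Flat}
If $c$ is supported on $X\subset B(Q)$ and $|c|\le1$, then $\|Dc\|^2\ll|X|$.
\end{lem}

\begin{proof}
For $b\ge0$, put $W_b=2^bW$ and $\Qcal_b=\{p\in\Qcal:W_b<\log p\le2W_b\}$. This set is empty unless $2^b\le W^2$, which we assume. For $q$ composed of primes from $\Qcal_b$, define $D_q^{(b)}$ like $D_q$ but with $\Qcal_b$ in place of $\Qcal$, and let $U_b=\sum_{q>1}\mu(q)D_q^{(b)}$. Telescoping gives
\[
D=D_1+\sum_b\ \prod_{\log p\le W_b}(\Pi_p-\Sigma_p)\prod_{\log p>2W_b}\Pi_p\cdot U_b .
\]
By \eqref{normp} and Mertens' theorem, $\|Dc\|\ll\|c\|+\sum_b2^{b/2}\|U_bc\|$. So it suffices to prove that
\begin{equation}\label{Ub}
\|U_bc\|^2\ll2^{-5b/4}|X|.
\end{equation}

Set $\Delta=2^{-b/4}W\ge W^{1/2}$ and $\eta=2^{3b/8}/W\le W^{-1/4}$, so that $\eta\Delta=2^{b/8}$. Fix a smooth function $\chi\ge0$, supported on $[-1,1]$, with $\sum_{j\in\ZZ}\chi(v-j)=1$. Since $\log q>\Delta$ when $q>1$, we have $U_bc=\sum_{j\ge1}c_j$, where
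\[
c_j=\sum_q\mu(q)\chi\Bigl(\frac{\log q}\Delta-j\Bigr)D_q^{(b)}c .
\]

\emph{Near the diagonal.} Only $q\le Q$ contribute. By Lemma~\ref{Sieve}, the sum of $1/\varphi(q)$ over the $q$ that contribute to a given $c_j$ is $\Ocal(\Delta/W_b)$. Each $q$ contributes to at most two of the $c_j$. Cauchy's inequality and \eqref{Pars} thus give
\begin{equation}\label{diag}
\sum_j\|c_j\|^2\ll\frac\Delta{W_b}\sum_q\varphi(q)\|D_q^{(b)}c\|^2\le2^{-5b/4}|X|.
\end{equation}

\emph{Away from the diagonal.} Put $s_\pm=2/(1\mp\eta)$ and $\varrho_\pm=\pm\eta-1/W_b$. When $\Re\zeta=\varrho_\pm$ and $p\in\Qcal_b$, we have $|p^{-\zeta}|\le e^2p^{\mp\eta}$. A point of $X$ has at most $k=(\log Q)/W_b\ll2^{-b}W^2$ non-zero coordinates in $\Qcal_b$, and $k\eta^2\ll1$. We apply Lemma~\ref{Local} to one coordinate after the other and get
\[
\Bigl\|\sum_q\mu(q)q^{-\zeta}D_q^{(b)}c\Bigr\|_{s_\pm}^{s_\pm}\le e^{Ck\eta^2}\prod_{p\in\Qcal_b}\Bigl(1+\frac Cp\Bigr)|X|\ll|X|.
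\]
By Fourier inversion, $\chi(v)e^{\varrho_\pm\Delta v}=\int\gamma(t)e^{-itv}dt$ with
\[
\int|\gamma(t)|dt\ll(1+\eta\Delta)^2e^{\eta\Delta}\ll e^{2\eta\Delta}.
\]
Taking $v=\Delta^{-1}\log q-j$ expresses $c_j$ as an integral of the sums just estimated. Hence
\[
\|c_j\|_{s_\pm}\ll e^{2\eta\Delta+\varrho_\pm\Delta j}|X|^{1/s_\pm}.
\]
The exponents $s_+$ and $s_-$ are conjugate, so that
\[
|\langle c_j,c_{j'}\rangle|\le\|c_j\|_{s_+}\|c_{j'}\|_{s_-}\ll e^{-\eta\Delta(j'-j-4)}e^{-j\Delta/W_b}|X|.
\]
The sum of these terms over $j\ge1$ and $j'\ge j+5$ is
\[
\ll\frac{W_b}\Delta e^{-\eta\Delta}|X|=2^{5b/4}\exp(-2^{b/8})|X|\ll2^{-5b/4}|X|.
\]
The pairs with $|j-j'|\le4$ are covered by \eqref{diag}, and \eqref{Ub} follows.
\end{proof}

\section{The estimate around one origin}

A trigonometric polynomial supported on large primes sums to zero along every $p$-line. We shall have to cut it into pieces, and this property will then hold only approximately. We measure the defect by
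\[
\Ecal(g,Y)=\sum_{p\in\Qcal}\frac1{p-1}\sum_{\substack{\ell\text{ a $p$-line}\\ \ell\subset B(Y)}}\Bigl|\sum_{y\in\ell}g(y)\Bigr|^2 .
\]

\begin{lem}\label{Cell}
Let $z\le Y\le Q$ and $X\subset B(Y/z)$. For every $g:\Gamma\to\mathbb C$, we have
\[
\Bigl(\sum_{x\in X}|g(x)|\Bigr)^2\ll|X|\Bigl(\frac W{\log R}\|g\|^2+(\log R)^2\Ecal(g,Y)\Bigr).
\]
\end{lem}

\begin{proof}
Put $h_q=\mu(q)\varphi(q)D_qg$. We write $\sum^*$ for a sum over the \emph{admissible} pairs $(x,q)$, namely those with $(q,q(x))=1$ and $q\,q(x)\le Y$. We claim that
\begin{equation}\label{defect}
\Ecal(g,Y)=\sideset{}{^*}\sum_{x,q}\frac1{\varphi(q)}\sum_{p|q}|h_q(x)-h_{q/p}(x)|^2 .
\end{equation}
To see this, fix $p$. For $y\in\Gamma(\Qcal\setminus\{p\})$, let $g_p(y)$ be the sum of $g$ along the $p$-line through $y$ if $q(y)\le Y/p$, and $0$ otherwise. When $(x,pq')$ is admissible, we have
\[
h_{q'}(x)-h_{pq'}(x)=\mu(q')\varphi(q')D_{q'}g_p(x),
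\]
where the last operator is the one attached to $\Qcal\setminus\{p\}$. For the other pairs $(x,q')$, the right-hand side vanishes. By \eqref{Pars}, the prime $p$ therefore contributes $\|g_p\|^2/(p-1)$ to both sides of \eqref{defect}.

On removing the prime factors of $q$ one at a time, we find that
\[
|h_q(x)-h_1(x)|^2\le\omega(q)\sum_{q'|q}\sum_{p|q'}|h_{q'}(x)-h_{q'/p}(x)|^2.
\]
As $\sum_{q\le Q}1/\varphi(q)\ll\log R$, it follows from \eqref{defect} that
\begin{equation}\label{Poinc}
\sideset{}{^*}\sum_{x,q}\frac{|h_q(x)-h_1(x)|^2}{\varphi(q)}\ll(\log R)^2\Ecal(g,Y).
\end{equation}
Let $x\in B(Y/z)$. Every $q\le z$ prime to $q(x)$ gives an admissible pair. By Lemma~\ref{Sieve} with $d=q(x)\prod_{p\le e^W}p$, the sum of $1/\varphi(q)$ over these $q$ is $\gg(\log R)/W$. Since $\sum_q\|h_q\|^2/\varphi(q)=\|g\|^2$, we deduce that
\begin{equation}\label{h1}
\frac{\log R}W\sum_{x\in B(Y/z)}|h_1(x)|^2\ll\|g\|^2+(\log R)^2\Ecal(g,Y).
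\end{equation}

Now choose $c$ supported on $X$, with $|c|\le1$ and $\langle g,c\rangle=\sum_X|g|$. By \eqref{Pars},
\[
\langle g,c\rangle=\langle h_1,Dc\rangle+\sum_q\mu(q)\langle h_q-h_1,D_qc\rangle .
\]
If $D_qc(x)\ne0$, then $(x,q)$ is admissible and $x\in B(Y/z)$. We bound the first term by \eqref{h1} and Lemma~\ref{Flat}. We bound the second by Cauchy's inequality, \eqref{Poinc} and $\sum_q\varphi(q)\|D_qc\|^2\le|X|$.
\end{proof}

\section{Choosing the origins at random}

\begin{lem}\label{Discrete}
Let $f:\Gamma\to\mathbb C$ sum to zero along every $p$-line, for all $p\in\Qcal$. Let $E\subset\Gamma$ meet each translate of $B(Qz)$ in at most $R$ points. Then
\[
\Bigl(\sum_{x\in E}|f(x)|\Bigr)^2\ll\frac W{\log R}\,|E|\sum_{y\in E+B(Q)}|f(y)|^2 .
\]
\end{lem}

\begin{proof}
\emph{The cells.} Let $(\xi_o)_{o\in E}$ be independent exponential variables of mean~$1$. We call $o$ \emph{active} when $\xi_o\ge\delta$. The \emph{cost} of $o$ at $y\in\Gamma$ is $\xi_o\,q(y-o)^\sigma$. If some active point has cost at most $z^\sigma$ at $y$, we assign $y$ to the active point of least cost, which is almost surely unique. Otherwise $y$ stays unassigned.

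For active $o$, let $C_o$ be the set of points assigned to $o$, and put $Y_o=z\xi_o^{-1/\sigma}\le Q$. Then $C_o\subset o+B(Y_o)$, and every point of $o+B(Y_o)$ is assigned to some cell. We set
\[
g_o(y)=(f\1_{C_o})(o+y),\qquad X_o=\{x\in E\cap C_o:\delta\le\xi_x\le1\}.
\]
If $x\in X_o$, the cost of $o$ at $x$ is at most $\xi_x\le1$, whence $x-o\in B(Y_o/z)$. Each $x\in E$ belongs to some $X_o$ with probability $e^{-\delta}-e^{-1}\ge1/2$. We apply Lemma~\ref{Cell} in each cell with $X_o\ne\emptyset$. By Cauchy's inequality,
\[
\Bigl(\sum_E|f|\Bigr)^2\ll|E|\biggl(\frac W{\log R}\sum_{E+B(Q)}|f|^2+(\log R)^2\,\EE\sum_o\Ecal(g_o,Y_o)\biggr).
\]
It remains to show that
\begin{equation}\label{cut}
\EE\sum_o\Ecal(g_o,Y_o)\ll(\log R)^{-3}\sum_{E+B(Q)}|f|^2.
\end{equation}

\emph{Stray points.} Only \emph{full} lines, all of whose points are assigned, occur in \eqref{cut}. Let $\ell$ be a full $p$-line. The part of $q(y-o)$ prime to $p$ is the same for all $y\in\ell$, and we denote it by $q_\ell(o)$. Let $o_\ell$ be the active point that minimises $\xi_oq_\ell(o)^\sigma$. We call $y\in\ell$ a \emph{stray} when $y\notin C_{o_\ell}$, and we let $r_\ell$ be the number of strays. The point of $\ell$ with the same $p$-th coordinate as $o_\ell$ is not a stray, so $r_\ell\le p-1$. Since $f$ sums to zero along $\ell$, we have
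\[
\sum_o\Bigl|\sum_{\ell\cap C_o}f\Bigr|^2\le2\Bigl(\sum_{y\text{ stray}}|f(y)|\Bigr)^2\le2r_\ell\sum_{y\text{ stray}}|f(y)|^2 .
\]
Let $Z(y)\le z$ be the sum of $r_\ell/(p-1)$ over the full lines on which $y$ is a stray. Then \eqref{cut} will follow from the bound $\EE Z(y)\ll(\log R)^{-3}$ for each $y\in E+B(Q)$.

\emph{Removing the thresholds.} Fix such a $y$ and let $E_y=E\cap(y+B(Qz))$, so that $1\le|E_y|\le R$. In the \emph{free model}, we define assignments, the points $o_\ell$ and strays by minimising over all of $E_y$, with no condition on $\xi_o$ or on the cost. Let $Z'(y)$ be the analogue of $Z(y)$ in this model, where every line is full.

With probability at least $1-R\delta=1-z^{-2}$, all points of $E_y$ are active. The two models then agree on the full lines through $y$. Indeed, each of the original minimisers satisfies $\xi_oq_\ell(o)^\sigma\le z^\sigma$, hence $q_\ell(o)\le Q$ and $o\in E_y$. Thus $\EE Z(y)\le z^{-1}+\EE Z'(y)$.

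\emph{The free model.} Let $\ell$ be the $p$-line through $y$. For $y'\in\ell$, let $m(y')$ be the minimum of $\xi_oq_\ell(o)^\sigma$ over the $o\in E_y$ with $o_p=y'_p$. These are independent exponential variables, and the rate $\lambda(y')$ of $m(y')$ is the sum of $q_\ell(o)^{-\sigma}$ over the same $o$. (An empty minimum is infinite.) Put $\lambda=\sum_{y'}\lambda(y')$. The least of the $m(y')$, say $m^*=m(y^*)$, has mean $1/\lambda$ and is independent of $y^*$. Also $y^*=y$ with probability $\lambda(y)/\lambda$.

A point $y'$ is a stray exactly when $y'\ne y^*$ and $m(y')<p^\sigma m^*$. Given $y^*$ and $m^*$, this has probability at most $\lambda(y')p^\sigma m^*$, by lack of memory. Hence $\EE(r_\ell\mid y^*)\le p^\sigma$ and
\[
\EE\bigl(r_\ell\1_{y\text{ stray}}\bigr)\le p^\sigma\bigl(1-\lambda(y)/\lambda\bigr).
\]
On the other hand, $y$ is assigned to $o$ with probability proportional to $q(y-o)^{-\sigma}$. Calling this random point $o(y)$, we have
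\[
\Pr\bigl(p\mid q(y-o(y))\bigr)=\frac{p^{-\sigma}(\lambda-\lambda(y))}{\lambda(y)+p^{-\sigma}(\lambda-\lambda(y))}\ge p^{-\sigma}\bigl(1-\lambda(y)/\lambda\bigr).
\]
Consequently
\[
\EE Z'(y)\le\sum_{p\in\Qcal}\frac{p^{2\sigma}}{p-1}\Pr\bigl(p\mid q(y-o(y))\bigr)\ll e^{-2\theta W}\log R\ll(\log R)^{-3},
\]
because $q(y-o(y))\le Qz$ has $\Ocal(\log R)$ prime factors.
\end{proof}

\section{Proof of Theorem~\ref{Weak}}

When $R$ is bounded in terms of $\ve$, Lemma~\ref{Ram} and Cauchy's inequality suffice. Otherwise, we choose $\theta=\theta(\ve)$ so small that $(Qz)^2<N$. We normalise by $\sum|u_p|^2=1$. The primes $p\le z$ contribute at most $R\sqrt z$ to the sum over $x$, which is acceptable. So we consider $S(\alpha)=\sum_{z<p\le N}u_pe(p\alpha)$.

Let $\mathfrak M$ be the union of the arcs of length $1/N$ centred at the points of $\Xcal$. For $\alpha\in\RsurZ$, we apply Lemma~\ref{Discrete} to
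\[
f(y)=S(\alpha+y),\qquad E=\{y\in\Gamma:\alpha+y\in\mathfrak M\}.
\]
The function $f$ sums to zero along $p$-lines, since no frequency of $S$ is divisible by a prime of $\Qcal$. A translate of $B(Qz)$ has its points at mutual distance more than $1/N$, so it meets each arc at most once. Both hypotheses therefore hold. We take square roots, integrate over $\alpha$ and use Cauchy's inequality. This gives
\[
\Bigl(\int_{\mathfrak M}|S|\Bigr)^2\ll\frac W{\log R}\cdot\frac RN\int_{\mathfrak M+B(Q)}|S|^2 .
\]
The set $\mathfrak M+B(Q)$ is covered by at most $2RQ^2$ of the arcs $[j/N,(j+1)/N]$. We apply Lemma~\ref{Ram} to the corresponding points $j/N+\beta$ and integrate over $\beta\in[0,1/N]$. The last integral is thus $\ll(\log R)/\log N$, and
\[
\Bigl(\int_{\mathfrak M}|S|\Bigr)^2\ll\frac{RW}{N\log N}.
\]
The same bound holds for $S'/N$, whose coefficients are $2\pi i\,pu_p/N$. As in Gallagher's proof of the large sieve \cite{Ga}, we conclude with the inequality
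\[
\sum_{x\in\Xcal}|S(x)|\le N\int_{\mathfrak M}|S|+\int_{\mathfrak M}|S'| .\qquad\qed
\]

\part{Counting cusps}

\section{The upper bound. Proof of Theorem~\ref{Upper}}

Let $\Xcal$ be a $1/N$-well spaced set of $R$ points of $\Cscr(\Pcal^*,A)$. Note that $K\ge3/4$ and $R\le N$, so we may assume that $N$ is large in terms of $\ve$. Lemma~\ref{Ram} with $u=\1_{\Pcal^*}$ gives $R\ll A^2K\log2R$. It follows that $\log2R\ll\log3AK$ and that $R\le N^{1/4-\ve/2}$. Theorem~\ref{Weak} now applies and yields
\[
\frac{R^2|\Pcal^*|^2}{A^2}\ll_\ve R(\log3AK)^{1/3}\frac N{\log N}|\Pcal^*| .
\]
This is the bound we announced.\qed

\section{A short convolution that changes the height}

We turn to Theorem~\ref{Lower}. From now on, $M$ is a large integer and implied constants are absolute. The next lemma produces two functions of very different heights that are exchanged by a convolution of moderate norm.

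\begin{lem}\label{Swap}
Let $1\le d\le3M^3$ be an integer. There exist an abelian group $G$ with $\log|G|\le M^4$, functions $\psi_0,\psi_1,F$ on $G$ with $\|\psi_0\|=\|\psi_1\|=1$, and positive numbers $\Lambda_0$ and $\Lambda_1=2^{d/2}\Lambda_0$, such that:
\begin{itemize}
\item $F*\psi_0=\psi_1$ and $F*\psi_1=\psi_0$;
\item both $\|F\|_1$ and the size of the support of $F$ are $\le\exp\Ocal((\log M)^2)$;
\item $\sum_y|\psi_\nu(y)|^2\log^2(|\psi_\nu(y)|/\Lambda_\nu)\ll M^4$ for $\nu=0,1$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{A box that slides through another.} Let $L=8M^{30}$ and $G_0=\ZZ/L\ZZ\times\ZZ/2\ZZ$. With $I=[0,L/8)$ and $J=[-L/8,L/4)$, we define for $s$ modulo $L$ the unit vector
\[
v_s(a,b)=L^{-1/2}\bigl(\1_I(a-s)+(-1)^b\1_J(a)\bigr).
\]
When $|s-L/2|\le L/8$, the sets $I+s$ and $J$ are disjoint, and $|v_s|=L^{-1/2}$ on the support of $v_s$. When $|s|\le L/8$, we have $I+s\subset J$. Then half of the $\ell^2$-mass of $v_s$ sits at height $L^{-1/2}$ and the other half at height $2L^{-1/2}$.

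We take $G=G_0^d$, $V_s=v_s^{\otimes d}$ and $\Lambda_0=L^{-d/2}$. In the first range of $s$, the function $V_s$ has modulus $\Lambda_0$ on its support. In the second, Hoeffding's inequality shows that all but $2e^{-2M/3}$ of its mass sits at heights between $2^{-M^2}\Lambda_1$ and $2^{M^2}\Lambda_1$.

\emph{Frequencies.} We index the characters of $G_0$ by $(k,\epsilon)$ with $-L/2<k\le L/2$ and $\epsilon\in\{0,1\}$. Put $t_0(k,0)=k$ and $t_0(k,1)=0$, so that $\widehat{v_s}=e(-st_0/L)\widehat{v_0}$. On the dual of $G$, let $t$ be the sum of the $d$ copies of $t_0$. Let $V^{(j)}$ be the part of $V_0$ whose spectrum lies in $\{t=j\}$. Then $V_s=\sum_je(-js/L)V^{(j)}$.

For $k\ne0$, the character $(k,0)$ carries $\Ocal(k^{-2})$ of the mass of $v_0$. Hence $\sum_j|j|\,\|V^{(j)}\|^2\ll d\log L$, and so
\begin{equation}\label{alias}
\sum_{|j|\ge L/2}\|V^{(j)}\|^2\ll M^{-26}.
\end{equation}
Moreover $\langle v_s,v_0\rangle\ge1-2|s|/L$ for $|s|\le L/2$, whence
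\[
\sum_{L|j}\|V^{(j)}\|^2=\frac1L\sum_s\langle v_s,v_0\rangle^d\gg\frac1d .
\]
With \eqref{alias}, this gives $\|V^{(0)}\|^2\gg M^{-3}$.

\emph{The three functions.} Choose an integer $r\ll\log M$ with $\cos^{2r}(\pi/8)\le M^{-13}$. Write $\cos^{2r}(\pi x)=\sum_{|j|\le r}b_je(jx)$, where $0\le b_j\le1$ and $b_0\ge1/(2r+1)$. The functions
\[
\tilde\psi_1=\sum_{|j|\le r}b_jV^{(j)},\qquad\tilde\psi_0=\sum_{|j|\le r}(-1)^jb_jV^{(j)}
\]
have the same norm, which is $\gg M^{-2}$. We set $\psi_\nu=\tilde\psi_\nu/\|\tilde\psi_\nu\|$. Let $\Phi$ be the polynomial of degree at most $2r$ with $\Phi(j)=(-1)^j$ for $|j|\le r$, and define $F$ by $\widehat F=\Phi(t)$. The first property is then clear.

The function $t$ is the Fourier transform of a function supported on at most $2dL$ points, with $\ell^1$-norm at most $dL^2$. By Lagrange's formula, $\|F\|_1\le(2r+1)(dL^2+r)^{2r}$, and $F$ is supported on at most $(2dL+1)^{2r}$ points. This is the second property.

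\emph{Heights.} By \eqref{alias} and the choice of $r$, we have, up to errors of norm $\Ocal(M^{-13})$,
\[
\tilde\psi_1=\frac1L\sum_{|s|\le L/8}\cos^{2r}\Bigl(\frac{\pi s}L\Bigr)V_s,\qquad\tilde\psi_0=\frac1L\sum_{|s-L/2|\le L/8}\sin^{2r}\Bigl(\frac{\pi s}L\Bigr)V_s .
\]
We discard the atypical heights in each $V_s$. This shows that $\psi_\nu$ lies within $\Ocal(M^{-11})$ in norm of a function that is $\Ocal(M^22^{M^2}\Lambda_\nu)$ and is supported on at most $L4^{M^2}\Lambda_\nu^{-2}$ points. So the points where $|\log(|\psi_\nu|/\Lambda_\nu)|>2M^2$ carry only $\Ocal(M^{-22})$ of the mass of $\psi_\nu$. The logarithm is $\Ocal(M^4)$ wherever $|\psi_\nu|\ge1/|G|$, and the points where $|\psi_\nu|<1/|G|$ contribute $\Ocal(M^8/|G|)$ to the sum. The third property follows.
\end{proof}

\section{A flat polynomial that favours invertible classes}

Let $\Qcal$ now be any finite set of primes, $G$ a finite abelian group, and $c\ne0$ a function on $\Gamma(\Qcal)\times G$. We put
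\[
\Tcal(c)=\sum_{y\in G}\EE_n\Bigl|\sum_xc(x,y)e(nx)\Bigr|^2,
\]
where $n$ is uniform among the invertible classes modulo $\prod_{p\in\Qcal}p$. The \emph{gain} of $c$ is $\Tcal(c)/\|c\|^2$. The \emph{variance} of $c$ is that of $\log|c|$ under the probability measure $|c|^2/\|c\|^2$. Under tensor products over disjoint sets of primes, gains multiply and variances add.

The indicator function of the invertible classes is at least $1-\sum_p\1_{p|n}$. So Parseval's identity gives, when $\sum_{p\in\Qcal}1/p=\lambda$ and $\Ecal(c)\le\|c\|^2$,
\begin{equation}\label{Bonf}
\Tcal(c)\ge e^\lambda\bigl(\|c\|^2-\Ecal(c)\bigr),\qquad\Ecal(c)=\sum_{p\in\Qcal}\frac1p\sum_{\ell\text{ a $p$-line}}\Bigl\|\sum_{x\in\ell}c(x,\cdot)\Bigr\|^2 .
\end{equation}

\begin{lem}\label{Block}
Let $\sqrt M\le i<M$ be an integer, $\Qcal_i=\{p:iM^2<\log p\le(i+1)M^2\}$ and $\lambda_i=\sum_{p\in\Qcal_i}1/p$. For a suitable $G$, there is a function on $\Gamma(\Qcal_i)\times G$ with gain at least $e^{\lambda_i/40}$ and variance $\Ocal(M^4)$, supported on at most $\exp\exp\Ocal((\log M)^2)$ points.
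\end{lem}

\begin{proof}
We use Lemma~\ref{Swap} with $d$ chosen so that $\log(\Lambda_1/\Lambda_0)=iM^2+\Ocal(1)$. Let $\kappa\le\exp\Ocal((\log M)^2)$ exceed $4$, $2\|F\|_1$ and the size of the support of $F$. For each $p\in\Qcal_i$, we attach to every non-zero $x\in\frac1p\ZZ/\ZZ$ a point $y(x)\in G$ and a complex number $\epsilon(x)$ of modulus $1$, in such a way that
\begin{equation}\label{alloc}
\frac\kappa{p-1}\sum_{x\ne0}\epsilon(x)\1_{\{y(x)\}}=-F .
\end{equation}
This is possible. As $p-1\ge6\kappa$, we may share out the $x$ so that each $y$ in the support of $F$ receives at least $2+(p-1)|F(y)|/\kappa$ of them. And when $m\ge2$, every complex number of modulus at most $m$ is a sum of $m$ numbers of modulus~$1$.

For $x\in\Gamma(\Qcal_i)$ with denominator $q$, we put
\[
\beta(x)=\frac{(\kappa/4)^{\omega(q)}}{\varphi(q)}\prod_{p|q}\epsilon(x_p),\quad y(x)=\sum_{p|q}y(x_p),\quad\rho(x)=\log q-iM^2\omega(q).
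\]
Given integers $k$ and $u$, we say that $x$ is \emph{in the window} $(k,u)$ when $\omega(q)\in\{k,k+1\}$ and $u\le\rho(x)<u+2M^2$. We define
\[
c_{k,u}(x,y)=\beta(x)\,\psi_{\omega(q)-k}\bigl(y-y(x)\bigr)
\]
for such $x$, and $c_{k,u}(x,y)=0$ otherwise. Each $x$ is in exactly $4M^2$ windows, so $\sum_{k,u}\|c_{k,u}\|^2=4M^2\|\beta\|^2$.

\emph{The gain.} Consider a $p$-line $\ell$, and let $x$ be its point with $x_p=0$. The other $p-1$ points all lie in the same windows. At least $M^2$ of these windows also contain $x$, since $\rho$ varies by at most $M^2$ along $\ell$. Put $a=c_{k,u}(x,\cdot)$ and $b=\sum_{x'\in\ell\setminus\{x\}}c_{k,u}(x',\cdot)$. By \eqref{alloc} and the first property in Lemma~\ref{Swap}, we have $\|b\|=|\beta(x)|/4$ when the other points are in the window, and $b=-a/4$ when $x$ is in it as well. Therefore
\[
\sum_{k,u}\|a+b\|^2\le\Bigl(4M^2+\frac{4M^2}{16}-\frac{M^2}2\Bigr)|\beta(x)|^2=\frac{15}{16}\cdot4M^2|\beta(x)|^2 .
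\]
Summing over the lines gives $\sum_{k,u}\Ecal(c_{k,u})\le\frac{15}{16}\lambda_i\sum_{k,u}\|c_{k,u}\|^2$.

Under the measure $|\beta|^2/\|\beta\|^2$, the event $p\mid q(x)$ has probability at most $\kappa^2/(16(p-1))$, so $\omega(q(x))$ has mean at most $\kappa^2$. By Markov's inequality, the windows with $k\le100\kappa^2$ carry at least $99\%$ of $\sum_{k,u}\|c_{k,u}\|^2$. One of them gives a function $c=c_{k,u}\ne0$ with $\Ecal(c)\le0.95\,\lambda_i\|c\|^2$. As $\lambda_i\ll M^{-1/2}$, it follows from \eqref{Bonf} that the gain of $c$ is at least $e^{\lambda_i}(1-0.95\lambda_i)\ge e^{\lambda_i/40}$.

\emph{Support and variance.} The denominators in the window are at most $e^{(k+1)M^3}$, which gives the bound on the support. For $x$ in the window and $\nu=\omega(q(x))-k$, we have
\[
\log|\beta(x)|=k\Bigl(\log\frac\kappa4-iM^2\Bigr)-u-\nu iM^2+\Ocal(M^2).
\]
Hence $\log(|\beta(x)|\Lambda_\nu)$ is constant on the window, up to $\Ocal(M^2)$. The third property in Lemma~\ref{Swap} shows that the variance is $\Ocal(M^4)$.
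\end{proof}

\begin{lem}\label{Model}
There exist $\Qcal$, $G$ and a function $c$, bounded by $1$ and supported on a non-empty set $X\subset\Gamma(\Qcal)\times G$, such that
\[
\Tcal(c)\gg M^{1/80}|X|,\qquad|X|\le\exp\exp\Ocal((\log M)^2).
\]
\end{lem}

\begin{proof}
Let $z_0=\exp(M^{5/2})$. On the group attached to the primes up to $z_0$, let $c'(x)=\mu(q(x))/\varphi(q(x))$ when $q(x)\le z_0$, and $c'(x)=0$ otherwise. For invertible $n$, both $\sum_xc'(x)e(nx)$ and $\|c'\|^2$ equal $\sum_{q\le z_0}\mu^2(q)/\varphi(q)\ge M^{5/2}$. So $c'$ has gain at least $M^{5/2}$, and its variance is at most $M^5$.

Let $\tilde c$ be the tensor product of $c'$ and of the functions given by Lemma~\ref{Block} for $\sqrt M\le i<M$. By Mertens' theorem, $\sum_i\lambda_i=\frac12\log M+\Ocal(1)$. Hence $\tilde c$ has gain $\gg M^{5/2+1/80}$ and variance $\Ocal(M^5)$, and its support is of the required size.

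Let $v$ be the mean of $\log|\tilde c|$, and let $\tilde c_j$ be the restriction of $\tilde c$ to the set where $j\le\log|\tilde c|-v<j+1$. By Cauchy's inequality,
\[
\Bigl(\sum_j\|\tilde c_j\|\Bigr)^2\le\sum_j\frac1{1+j^2/M^5}\sum_j\Bigl(1+\frac{j^2}{M^5}\Bigr)\|\tilde c_j\|^2\ll M^{5/2}\|\tilde c\|^2 .
\]
Since $\Tcal^{1/2}$ is a seminorm, some non-zero $\tilde c_j$ has gain $\gg M^{1/80}$. We take $c=e^{-v-j-1}\tilde c_j$, whose modulus lies in $[1/e,1]$ on its support.
\end{proof}

\section{Back to the primes. Proof of Theorem~\ref{Lower}}

Given a large $A$, we use Lemma~\ref{Model} with $M=\lfloor\exp(c_2\sqrt{\log\log A})\rfloor$. We take the constant $c_2>0$ small enough to have $10|X|\le A$. Put
\[
H=\Tcal(c)/|X|\gg M^{1/80},\qquad R=|X|^2,\qquad P=\prod_{p\in\Qcal}p .
\]
It suffices to produce $\gg HA^2$ cusps.

\subsubsection*{From the mean square to the mean}
Let $f_y(n)=\sum_xc(x,y)e(nx)$, and note that $\sum_y|f_y(n)|^2\le R$. Given invertible classes $a_1,\dots,a_{|X|}$ modulo $P$, we define
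\[
\Psi(n,\zeta)=\sum_{j\le|X|}\sum_{y\in G}\zeta_{j,y}f_y(a_jn).
\]
Here $n$ is a uniform invertible class, and the $\zeta_{j,y}$ are independent and uniform on the unit circle. We have $\EE|\Psi|^2=HR$. On averaging over the $a_j$ as well, we get
\[
\EE|\Psi|^4\le2\,\EE\Bigl(\sum_{j,y}|f_y(a_jn)|^2\Bigr)^2\le2\bigl((HR)^2+HR\cdot R\bigr)\le4(HR)^2 .
\]
We fix $a_j$ for which $\EE|\Psi|^4\le4(HR)^2$. H\"older's inequality then gives $\EE|\Psi|\ge\frac12\sqrt{HR}$.

The law of $\Psi$ is invariant under rotations. So the set $\Omega=\{\Re\Psi>-1\}$ has measure at least $1/2$, and
\[
\EE(\1_\Omega\Re\Psi)\ge\pi^{-1}\EE|\Psi|-1\gg\sqrt{HR}.
\]
Now $\Psi$ is a combination, with coefficients bounded by $1$, of the $R$ distinct characters $\zeta_{j,y}e(a_jnx)$, where $j\le|X|$ and $(x,y)\in X$. Let $\gamma_1\ge\dots\ge\gamma_R$ be the moduli of their integrals over $\Omega$. We have $\sum_m\gamma_m\gg\sqrt{HR}$, while $\sum_{m\le R}m^{-1/2}\le2\sqrt R$. Hence there is an $m\le R$ with
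\[
m\gamma_m^2\gg H .
\]
In particular $\gamma_m\ge R^{-1/2}\ge10/A$.

\subsubsection*{Adjusting the height}
Put $m'=\lfloor(\gamma_mA/10)^2\rfloor\ge1$. Let $\zeta'_1,\dots,\zeta'_{m'}$ be further independent uniform variables on the unit circle. The set $\Omega'=\{\Re\sum_l\zeta'_l>0\}$ has measure $1/2$. By symmetry and H\"older's inequality,
\[
\EE(\1_{\Omega'}\zeta'_l)=\frac1{\pi m'}\EE\Bigl|\sum_{l'}\zeta'_{l'}\Bigr|\ge\frac1{5\sqrt{m'}} .
\]
So $mm'\gg HA^2$ of the characters $\zeta'_l\zeta_{j,y}e(a_jnx)$ have an integral over $\Omega\times\Omega'$ of modulus at least $\gamma_m/(5\sqrt{m'})\ge2/A$.

\subsubsection*{The set of primes}
Choose real numbers $\alpha_{j,y}$ and $\alpha'_l$ that, together with $1$, are linearly independent over $\mathbb Q$. Let $\Pcal^\infty$ be the set of primes $p\nmid P$ for which the point
\[
\bigl(p\bmod P,\ (e(p\alpha_{j,y}))_{j,y},\ (e(p\alpha'_l))_l\bigr)
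\]
lies in $\Omega\times\Omega'$. These points are equidistributed, by Lemma~\ref{Vino} and Weyl's criterion. The boundary of $\Omega\times\Omega'$ has measure zero, since for each $n$ it lies in the zero set of a non-zero trigonometric polynomial. Thus $\Pcal^\infty$ has relative density at least $1/4$, and $K\le5$ for large $N$.

The $mm'$ characters above correspond to distinct points $\alpha=\alpha'_l+\alpha_{j,y}+a_jx$ of $\RsurZ$. These points do not depend on $N$, so they are $1/N$-well spaced when $N$ is large. At each of them,
\[
|T^*(\alpha)|\ge\bigl(2/A-o(1)\bigr)\pi(N)\ge|\Pcal^*|/A .\qquad\qed
\]

\part{Auxiliaries}

\section{Quoted estimates and two inequalities}

\subsubsection*{On primes and sifted integers}
The first lemma is \cite[Theorem 1.1]{Ra1} with spacing $1/N$.

\begin{lem}\label{Ram}
When $N\ge1000$ and $\Xcal$ is $1/N$-well spaced, we have
\[
\sum_{x\in\Xcal}\Bigl|\sum_{p\le N}u_pe(px)\Bigr|^2\le560\,\frac N{\log N}\log(2|\Xcal|)\sum_{p\le N}|u_p|^2 .
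\]
\end{lem}

The next two are classical. See \cite[Theorem 2.2]{HR} and \cite[Eq.~(1.3)]{LR} for the first, and \cite[Chapter XI]{Vi} with the prime number theorem in progressions for the second.

\begin{lem}\label{Sieve}
For $x\ge1$ and $y\ge2$, there are $\Ocal(x/\log y)$ integers in $(1,x]$ with no prime factor up to $y$. For $z\ge1$ and every integer $d\ge1$, we have
\[
\sum_{q\le z,\ (q,d)=1}\frac{\mu^2(q)}{\varphi(q)}\ge\frac{\varphi(d)}d\log z .
\]
\end{lem}

\begin{lem}\label{Vino}
The primes are equidistributed among the invertible classes to any fixed modulus. For fixed irrational $\alpha$, we have $\sum_{p\le N}e(p\alpha)=o(\pi(N))$.
\end{lem}

\subsubsection*{On exponents close to $2$}
Here $C$, $c_1$ and $\eta_0$ are suitable positive absolute constants, $\eta$ is real with $0<|\eta|\le\eta_0$, and $s=2/(1-\eta)$. The conjugate exponent is $s'=2/(1+\eta)$. What matters is that the loss below is of order $\eta^2$ rather than $|\eta|$.

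\begin{lem}\label{Convex}
Let $v$ be a complex random variable with finitely many values and mean $0$, and let $m\in\mathbb C$. Then $\EE|v|^s+c_1|m|^s\le e^{C\eta^2}\EE|v+m|^s$.
\end{lem}

\begin{proof}
The case $v=0$ is trivial, so we may assume that $\EE|v|^s=1$. The Hessian of $|y|^s$ is $\gg|y|^{s-2}$. Taylor's formula thus gives, for some absolute $c>0$,
\[
|v+m|^s\ge|v|^s+s|v|^{s-2}\Re(\bar vm)+c|m|^2(|v|+|m|)^{s-2}.
\]
Since $t|t^{s-2}-1|\ll|\eta|(1+t^s)$ for $t>0$, we have
\[
\EE(|v|^{s-2}v)=\EE\bigl((|v|^{s-2}-1)v\bigr)\ll|\eta|.
\]
Next, $\EE(|v|+|m|)^{s-2}$ is at least $|m|^{s-2}$ when $s>2$. It is at least $(1+|m|)^{s-2}$ when $s<2$, by Jensen's inequality. As $|\eta|^{|\eta|}\asymp1$, it is $\gg|m|^{s-2}$ in both cases provided that $|m|\ge|\eta|$. When $|m|<|\eta|$, we have $|m|^s\ll\eta^2$ instead. In all cases,
\[
\EE|v+m|^s\ge1+2c_1|m|^s-\Ocal(|\eta m|+\eta^2).
\]
By Young's inequality, the term $\Ocal(|\eta m|)$ is at most $c_1|m|^s+\Ocal(|\eta|^{s'})$, and $|\eta|^{s'}\ll\eta^2$. So $\EE|v+m|^s\ge(1-\Ocal(\eta^2))(1+c_1|m|^s)$, and the lemma follows.
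\end{proof}

\begin{lem}\label{Local}
Let $\tau\in\mathbb C$ satisfy $|\tau|\le e^2p^{-\eta}$. For every function $u$ on $\frac1p\ZZ/\ZZ$, we have
\[
\|(\Pi_p-\tau\Sigma_p)u\|_s^s\le\Bigl(1+\frac Cp\Bigr)\Bigl(|u(0)|^s+e^{C\eta^2}\sum_{x\ne0}|u(x)|^s\Bigr).
\]
\end{lem}

\begin{proof}
Let $m$ be the mean of $u$ over the non-zero points. The left-hand side equals $|u(0)-\tau m|^s+\sum_{x\ne0}|u(x)-m|^s$. By H\"older's inequality,
\[
|u(0)-\tau m|^s\le\bigl(|u(0)|^s+c_1(p-1)|m|^s\bigr)\Bigl(1+|\tau|^{s'}\bigl(c_1(p-1)\bigr)^{-s'/s}\Bigr)^{s/s'}.
\]
The last factor is $1+\Ocal(1/p)$, because $\eta+1/s=1/s'$. It remains to apply Lemma~\ref{Convex} to $v=u-m$ on the non-zero points.
\end{proof}

\end{document}
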